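# A short proof of Ruppenthal's L² comparison theorems at isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruppenthal compared the $L^2$-Dolbeault cohomology of a complex space with isolated singularities to that of a resolution by three short exact sequences. We derive all three from three short local lemmas, whose only analytic estimate is the standard one of Hörmander and Demailly. The proof shows that the correction terms in the sequences always vanish, so the comparison maps are isomorphisms. An example shows that Ruppenthal's hypothesis on the canonical sheaf cannot be dropped.

## 1. Introduction

### Setting

Let $(X,h)$ be a Hermitian complex space of pure dimension $n\ge2$ with discrete singular set $\Sigma$. Thus $X$ is reduced and paracompact, and $h$ is locally induced by a Hermitian metric on an ambient space. For $U\subset X$, write $U^*=U\setminus\Sigma$.

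Let $\pi:M\to X$ be a resolution with normal crossings. This means that $M$ is smooth, $\pi$ is proper and biholomorphic over $X^*$, and the ideal of $\Sigma$ generates $\mathcal O_M(-Z)$ for a divisor $Z$ whose support $E=|Z|$ has normal crossings. This is Ruppenthal's convention, spelled out in [R3, footnote 2]. Put
$$D=Z-E,\qquad \mathcal L=\mathcal K_M\otimes\mathcal O(-D).$$

Let $\mathcal F^p$ be the sheaf on $X$ of $(n,p)$-forms $f$ on the regular part with the following property. Near each point of $X$ there are forms $f_j$, each vanishing near $\Sigma$, such that $f_j\to f$ and $\bar\partial f_j\to\bar\partial f$ in $L^2$. This is the domain of Ruppenthal's operator $\bar\partial_s$. Set $\mathcal K_X^s=\ker(\bar\partial:\mathcal F^0\to\mathcal F^1)$. The standing hypothesis of [R2] is
$$\mathcal K_X^s\cong\pi_*\mathcal L. \tag{$*$}$$

For an open set $\Omega\Subset X$, give $\widetilde\Omega=\pi^{-1}(\Omega)$ a Hermitian metric equivalent to $\pi^*h$ near the boundary. In statements about $\Omega$, the symbols $Z,E,D$ denote only the parts over $\Omega$. The line bundles $L_{\pm D}\to M$ carry arbitrary smooth metrics. The boundary of $\Omega$ is arbitrary and may meet $\Sigma$.

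As usual, $H_{\min}$ denotes $L^2$-cohomology for the closure of $\bar\partial$ on test forms, and $H_{\max}$ denotes $L^2$-cohomology for the distributional $\bar\partial$.

### Known results

Assuming $(*)$, Ruppenthal [R2, Theorems 1.2–1.4] proved that there are natural exact sequences
$$0\to H^p(X,\mathcal K_X^s)\to H^p(M,\mathcal L)\to\Gamma(X,R^p\pi_*\mathcal L)\to0\qquad(p\ge1),\tag{1}$$
$$0\to H^{n,p}_{\min}(\Omega^*)\to H^{n,p}_{\min}(\widetilde\Omega,L_{-D})\to\Gamma(\Omega,R^p\pi_*\mathcal L)\to0\qquad(p<n),\tag{2}$$
$$0\to H^q_E(\widetilde\Omega,\mathcal O(D))\to H^{0,q}_{\max}(\widetilde\Omega,L_D)\to H^{0,q}_{\max}(\Omega^*)\to0\qquad(q>0).\tag{3}$$
Sequence (1) also holds with compact supports in its first two terms. The injections in (1) and (2) are induced by pull-back of $L^2$ forms. The correction terms are read as zero for $p=0$ and $q=n$. If $\Omega=X$ is compact, the degrees $p=n$ and $q=0$ are included.

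That proof starts from the exactness of $\mathcal F^\bullet$ in positive degrees [R1, Theorem 1.9], which rests on the estimates of Fornæss, Øvrelid and Vassiliadou [FØV]. It then uses Takegoshi's vanishing theorem and homological algebra for non-exact complexes. For (2) and (3) it also uses Grauert's bump method, closed-range theorems on singular spaces, theorems of Laufer and Karras, and Mayer–Vietoris sequences.

Øvrelid and Vassiliadou [ØV] obtained (3) by another method, which also uses $(*)$ (see [R3, footnote 3]). They proved that its first term vanishes for projective surfaces, completing a theorem of Pardon and Stern [PS], and asked what happens in higher dimension. The correction terms were also known to vanish when $\mathcal O(-D)$ is locally semipositive over $X$ [R1]. Related isomorphisms for canonical Gorenstein singularities appear in [R4].

### The result

**Theorem.**

**(a)** $R^p\pi_*\mathcal L=0$ for $p\ge1$, and $H^q_E(M,\mathcal O(D))=0$ for $q<n$.

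If $(*)$ holds, then the following statements hold in every degree.

**(b)** Pull-back of $L^2$ forms induces isomorphisms
$$H^p(X,\mathcal K_X^s)\xrightarrow{\sim}H^p(M,\mathcal L),\qquad H^p_c(X,\mathcal K_X^s)\xrightarrow{\sim}H^p_c(M,\mathcal L).$$

**(c)** For every open $\Omega\Subset X$, pull-back induces an isomorphism
$$H^{n,p}_{\min}(\Omega^*)\xrightarrow{\sim}H^{n,p}_{\min}(\widetilde\Omega,L_{-D}).$$

**(d)** The transpose of pull-back induces an isomorphism
$$H^{0,q}_{\max}(\widetilde\Omega,L_D)\xrightarrow{\sim}H^{0,q}_{\max}(\Omega^*).$$

Part (a) also applies with $\Omega$ in place of $X$. So the theorem contains (1), (2) and (3), and it adds the missing end degrees.

### What is new

The proof shows that pull-back is a map between two fine resolutions of the same sheaf. Three points make it short.

1. We have $D=\lfloor aZ\rfloor$ for $a<1$ close to $1$. Hence $\mathcal L$ is the sheaf of holomorphic $n$-forms that are $L^2$ for a plurisubharmonic weight, and its higher direct images vanish. This vanishing principle is well known [N], [L, Theorem 9.4.1]. What is new is its use here. We include a proof.
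2. Exactness of $\mathcal F^\bullet$ follows by rescaling Hörmander's estimate. The results of [FØV] are not needed.
3. We dualize complexes instead of cohomology groups. This requires no closed-range theorem and no analysis at the boundary of $\Omega$.

No result of [R1–R4], [ØV] or [FØV] is used. Section 5, which is not part of the proof, gives a threefold on which both $(*)$ and (b) fail.

## 2. Tools and notation

Besides elementary sheaf theory and Hilbert space theory, we use Grauert's coherence theorem, Cartan's Theorem B, and the following three classical results.

**The $L^2$ estimate** [D, Théorème 4.1]. Let $Y$ be an $n$-dimensional manifold admitting a complete Kähler metric, for example a Stein manifold. Let $\theta$ be any Kähler metric on $Y$, and let $\Phi$ be smooth with $i\partial\bar\partial\Phi\ge c\theta$, where $c>0$. If $f$ is a $\bar\partial$-closed $(n,p)$-form, $p\ge1$, and the right side below is finite, then $f=\bar\partial v$ with
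$$\int_Y|v|^2_\theta e^{-\Phi}dV_\theta\le \frac1c\int_Y|f|^2_\theta e^{-\Phi}dV_\theta.\tag{H}$$

**Hironaka's Chow lemma** [Hi, Corollary 2]. Locally on its base, a proper modification of a reduced complex space is dominated by the blow-up of a coherent ideal with nowhere dense zero set. (This is needed only because $\pi$ is not assumed to be a blow-up itself.)

**Serre duality** [S]. Let $F$ be a holomorphic line bundle on an $n$-dimensional manifold $V$. If $H^p(V,\mathcal K_V\otimes F^*)=0$ for all $p\ge1$, then $H^q_c(V,F)=0$ for all $q<n$.

We also use a pointwise inequality. If two Hermitian metrics satisfy $\gamma\le\lambda\sigma$, then every $(n,p)$-form satisfies
$$|f|^2_\sigma\,dV_\sigma\le\lambda^p\,|f|^2_\gamma\,dV_\gamma.\tag{4}$$
Indeed, take a $\sigma$-orthonormal frame in which $\gamma$ is diagonal with entries $\lambda_j$. Then $|f|_\gamma^2dV_\gamma=\sum_{|J|=p}|f_J|^2\prod_{j\in J}\lambda_j^{-1}\,dV_\sigma$. In particular, the $L^2$ norm of an $(n,0)$-form does not depend on the metric.

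**Local notation.** We identify $M\setminus E$ with $X^*$ and trivialize $L_{\pm D}$ there by the canonical sections. Pull-back then becomes the identity on forms. Fix a Hermitian metric $\sigma$ on $M$.

Given $x\in\Sigma$, embed a neighbourhood of $x$ in $\mathbb C^N$, with coordinates $w$ centred at $x$. Put
$$r=|w|,\qquad U_\varepsilon=\{r<\varepsilon\},\qquad V_\varepsilon=\pi^{-1}(U_\varepsilon).$$
Let $U=U_{\varepsilon_0}$ for a small $\varepsilon_0$. On $U^*$, the metric $h$ is equivalent to $\omega=i\partial\bar\partial r^2$. Near each point of $\pi^{-1}(x)$ there are coordinates $z$ in which
$$Z=\operatorname{div}\big(z_1^{k_1}\cdots z_d^{k_d}\big),\qquad r\asymp\big|z_1^{k_1}\cdots z_d^{k_d}\big|,\qquad k_j\ge1.$$
There $D$ has the equation $s=z_1^{k_1-1}\cdots z_d^{k_d-1}$.

The usual $L^2_{\rm loc}$-Dolbeault resolution of $\mathcal L$ consists of the $(n,p)$-forms $f$ for which $f/s$ and $\bar\partial(f/s)$ are locally $L^2$ on $M$. Let $\mathcal G^\bullet$ be its direct image on $X$. The cohomology sheaves of $\mathcal G^\bullet$ are the $R^p\pi_*\mathcal L$. Both $\mathcal F^\bullet$ and $\mathcal G^\bullet$ are complexes of fine sheaves, and on $X^*$ both are the usual resolution of $\mathcal K_{X^*}$.

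Finally, $(*)$ implies the *equality* $\mathcal K_X^s=\pi_*\mathcal L$ of sheaves of forms. An isomorphism between them is multiplication by a nowhere vanishing holomorphic function $g$ on $X^*$. Since $n\ge2$, both $g$ and $1/g$ extend to the normalization of $X$, and hence to $M$. So $g\,\pi_*\mathcal L=\pi_*\mathcal L$.

## 3. Three local lemmas

These lemmas do not use $(*)$. Each is clear at regular points, so we fix $x\in\Sigma$.

**Lemma 1.** *$R^p\pi_*\mathcal L=0$ for $p\ge1$. Equivalently, $\mathcal G^\bullet$ is a resolution of $\pi_*\mathcal L$.*

*Proof.* We shrink $U$ as needed. Choose $F_0,\dots,F_m\in\mathcal O(U)$ generating an ideal whose blow-up dominates $\pi^{-1}(U)$. After adding a generator, we may assume that $\{F_0=0\}$ is nowhere dense and contains $x$. On the Stein manifold $Y=U\setminus\{F_0=0\}$, set
$$\varphi=r^2+\log\sum|F_i|^2,\qquad\theta=i\partial\bar\partial\varphi.$$
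Then $\theta$ is the Kähler metric that the blow-up inherits from $\mathbb C^N\times\mathbb P^m$. The blow-up is proper over $U$ and maps holomorphically to $M$, so we may assume $\sigma\le C\theta$.

Choose $0<a<1$ with $(1-a)k\le1$ for every multiplicity $k$ of $Z$ over $x$. For small $\delta>0$, put
$$\Phi=a\log r^2+\delta\varphi,\qquad\text{so that}\qquad i\partial\bar\partial\Phi\ge\delta\theta.$$
In a chart, $|s|^2r^{-2a}\asymp\prod_j|z_j|^{2(1-a)k_j-2}$, and all the exponents lie in $(-2,0]$. This function is therefore locally bounded away from zero, and it lies in $L^{1+\eta}_{\rm loc}$ for some $\eta>0$. Small negative powers of $|F_0\circ\pi|$ are locally integrable. By Hölder's inequality and the compactness of $\pi^{-1}(x)$, we can thus fix $\delta$ so that
$$|s|^2e^{-\Phi}\ \text{ is locally integrable and locally bounded away from zero on }\pi^{-1}(U).\tag{5}$$

Define sheaves $\mathcal E^p$ on $\pi^{-1}(U)$ as follows. A section over an open set $O$ is an $(n,p)$-form $f$ on $O\cap Y$ such that $f$ and $\bar\partial f$ are $L^2$ for $(\theta,e^{-\Phi})$ near each point of $O$. These sheaves form a fine resolution of $\mathcal L$:

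* They are fine, because $\sigma\le C\theta$ gives smooth cut-off functions on $M$ bounded $\theta$-gradient.
* The complex is exact in positive degrees, by (H) on the Stein manifolds $\Delta\cap Y$, where $\Delta\subset M$ is a small polydisc.
* Its kernel in degree zero is $\mathcal L$. Indeed, let $g$ be holomorphic on $\Delta\cap Y$. By (5), $gs\,dz\in\mathcal E^0(\Delta)$ if and only if $g$ extends holomorphically to $\Delta$, since $L^2$ holomorphic functions extend across hypersurfaces.

Hence $(R^p\pi_*\mathcal L)_x=\varinjlim_\varepsilon H^p(\Gamma(V_\varepsilon,\mathcal E^\bullet))$. Since $\pi$ is proper, a closed section over $V_{2\varepsilon}$ has finite weighted norm on $V_\varepsilon\cap Y=U_\varepsilon\cap Y$. This manifold is also Stein. For $p\ge1$, (H) therefore gives a primitive over $V_\varepsilon$. ∎

**Lemma 2.** *$\mathcal F^\bullet$ is a resolution of $\mathcal K_X^s$.*

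*Proof.* The function $\psi=-\log\log(\varepsilon^2/r^2)$ maps $U_\varepsilon^*$ properly to $\mathbb R$ and satisfies $i\partial\bar\partial\psi\ge i\partial\psi\wedge\bar\partial\psi$. So $\omega+i\partial\bar\partial\psi$ is a complete Kähler metric on $U_\varepsilon^*$.

Let $f$ be a closed $L^2$ form of type $(n,p)$ near $x$, with $p\ge1$. For small $\varepsilon$, apply (H) with $\theta=\omega$ and $\Phi=r^2/\varepsilon^2$. This gives
$$\bar\partial v_\varepsilon=f\ \text{ on }U_\varepsilon^*,\qquad \|v_\varepsilon\|_{U_\varepsilon}\le C\varepsilon\|f\|_{U_\varepsilon}.$$
Take cut-off functions $0\le\chi_\varepsilon\le1$ supported in $U_\varepsilon$, equal to $1$ near $x$, with $|\bar\partial\chi_\varepsilon|\le C/\varepsilon$. Then $T_\varepsilon f:=\chi_\varepsilon v_\varepsilon$ satisfies
$$\bar\partial T_\varepsilon f=f\ \text{ near }x,\qquad\|T_\varepsilon f\|+\|\bar\partial T_\varepsilon f\|\le C\|f\|_{U_\varepsilon}\xrightarrow[\varepsilon\to0]{}0.\tag{6}$$

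Let $W^p$ be the Hilbert space of $(n,p)$-forms $u$ on $U^*$ with $u,\bar\partial u\in L^2$, with the graph norm. Let $N^p\subset W^p$ consist of the forms that are closed near $x$. Let $W_0^p$ be the closure of the space of forms that vanish near $x$. Elements of $W_0^p$ are sections of $\mathcal F^p$. By (6):

* $N^p$ is dense in $W^p$ for all $p\ge0$, because $u=\lim(u-T_\varepsilon\bar\partial u)$.
* $N^p\subset W_0^p$ for $p\ge1$, because $f=\lim(f-\bar\partial T_\varepsilon f)$.

Thus $W^p=W_0^p$ for $p\ge1$.

Now let $u\in N^0$. Near $x$ it is an $L^2$ holomorphic $n$-form, so its germ lies in $K=(\pi_*\mathcal K_M)_x$. If the germ lies in $\mathfrak m_xK$, then $u/r\in L^2$. In that case $\chi_\varepsilon u\to0$ in $W^0$, so $u\in W_0^0$. Since $K$ is finitely generated,
$$\dim\,(W_0^0+N^0)/W_0^0\le\dim K/\mathfrak m_xK<\infty.$$
Therefore $W_0^0+N^0$ is closed. It is also dense, so $W^0=W_0^0+N^0$.

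Finally, a closed germ $f\in\mathcal F^p_x$ with $p\ge1$ has the primitive $T_\varepsilon f\in W^{p-1}$. If $p\ge2$, this lies in $W_0^{p-1}$. If $p=1$, it lies in $W_0^0$ after we subtract an element of $N^0$, which does not change its $\bar\partial$ near $x$. ∎

For projective varieties, the equality of the minimal and maximal domains in these positive degrees is contained in [GL, Theorem 1.2]. The inclusion $\mathfrak m_xK\subset\mathcal K^s_{X,x}$ also appears in [R4].

The last lemma, and the divisibility observation that starts its proof, are due to Ruppenthal [R1, Lemma 6.2].

**Lemma 3.** *$\mathcal F^\bullet$ is a subcomplex of $\mathcal G^\bullet$.*

*Proof.* Work on a small coordinate polydisc $\Delta\subset M$. Each $w_\mu\circ\pi$ is divisible by $z_1^{k_1}\cdots z_d^{k_d}$, so its differential is divisible by $s$. Hence $\pi^*h\le C|s|^2\sigma$, and (4) gives
$$\|f/s\|_{\sigma}\le C\|f\|_{h}\qquad\text{for $(n,p)$-forms on $\Delta$ with }p\ge1.\tag{7}$$

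Let $f$ be a section of $\mathcal F^p$, with approximants $f_j$ vanishing near $\Sigma$. Put $g_j=f_j/s$. Then $\bar\partial g_j=(\bar\partial f_j)/s$ on all of $\Delta$, and by (7) this converges to $(\bar\partial f)/s$ in $L^2(\Delta)$. It remains to show that $g_j$ converges in $L^2_{\rm loc}(\Delta)$. For $p\ge1$ this is (7).

For $p=0$, let $b_j$ be the solution of $\bar\partial b_j=\bar\partial g_j$ of minimal norm on $\Delta$. By (H), the $b_j$ converge in $L^2(\Delta)$. The holomorphic forms $g_j-b_j$ then converge in $L^2_{\rm loc}(\Delta\setminus E)$. So they converge uniformly on every torus $\{|z_i|=\rho_i>0\text{ for all }i\}\subset\Delta$. By the maximum principle, they converge locally uniformly on $\Delta$. ∎

## 4. Proof of the theorem

**Part (b).** By the three lemmas and $(*)$, pull-back $\mathcal F^\bullet\hookrightarrow\mathcal G^\bullet$ is a map of fine resolutions extending the identity of $\mathcal K_X^s=\pi_*\mathcal L$. It therefore induces isomorphisms on the cohomology of global sections and of compactly supported sections. For $\mathcal F^\bullet$ these groups are $H^p(X,\mathcal K_X^s)$ and $H_c^p(X,\mathcal K_X^s)$. For $\mathcal G^\bullet$ they are $H^p(M,\mathcal L)$ and, since $\pi$ is proper, $H_c^p(M,\mathcal L)$. ∎

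Together with Lemma 1, this already proves (1), with and without compact supports.

**Part (c).** Let $A^p$ and $B^p$ be the domains of $\bar\partial_{\min}$ on $(n,p)$-forms, for $\Omega^*$ and for $(\widetilde\Omega,L_{-D})$ respectively. By mollification, their elements with compact support over $\Omega$ form $\Gamma_c(\Omega,\mathcal F^p)$ and $\Gamma_c(\Omega,\mathcal G^p)$. The two norms are equivalent outside any neighbourhood of the finite set $\Sigma\cap\Omega$. So $A^p$ and $B^p$ contain the same forms vanishing near that set.

Write $f=\chi f+(1-\chi)f$, where $\chi$ is a cut-off function with compact support in $\Omega$ that equals $1$ near $\Sigma\cap\Omega$. With Lemma 3, this shows that $A^p\subset B^p$, and that $f\in B^p$ lies in $A^p$ exactly when its germs at $\Sigma\cap\Omega$ lie in $\mathcal F^p$. Every germ of $\mathcal G^p$ has a compactly supported representative. We obtain an exact sequence of complexes
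$$0\to A^\bullet\to B^\bullet\to\bigoplus_{x\in\Sigma\cap\Omega}\mathcal G_x^\bullet/\mathcal F_x^\bullet\to0.$$
The last complex is exact, because $\mathcal F^\bullet$ and $\mathcal G^\bullet$ resolve the same sheaf. So $A^\bullet\to B^\bullet$ is an isomorphism on cohomology. ∎

**Part (d).** With the graph norms, $A^\bullet$ and $B^\bullet$ are complexes of Hilbert spaces and bounded operators. The inclusion $A^\bullet\to B^\bullet$ is bounded by the closed graph theorem, and its mapping cone is exact by (c).

An exact complex of Hilbert spaces has a bounded contracting homotopy: invert each differential on the orthogonal complement of its kernel. So its dual complex is exact. It follows that the transpose $(B^\bullet)'\to(A^\bullet)'$ is an isomorphism on cohomology.

It remains to compute the cohomology of these duals. Test forms are dense in $A^{n-q}$, so its dual is a space of currents. Since $f\mapsto(f,\bar\partial f)$ embeds $A^{n-q}$ isometrically in a sum of two $L^2$ spaces, the functionals are exactly
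$$f\mapsto\int\alpha\wedge f+\int\beta\wedge\bar\partial f,\qquad\alpha\in L^2_{0,q},\quad\beta\in L^2_{0,q-1}.$$
Thus, as currents on $\Omega^*$,
$$(A^{n-q})'=L^2_{0,q}+\bar\partial L^2_{0,q-1},$$
and the differential is $\pm\bar\partial$. The cocycles are the currents $\alpha+\bar\partial\beta$ with $\bar\partial\alpha=0$. The coboundaries form $\bar\partial L^2_{0,q-1}$. The quotient is $H^{0,q}_{\max}(\Omega^*)$.

The same computation for $B^\bullet$ gives $H^{0,q}_{\max}(\widetilde\Omega,L_D)$. ∎

By construction, this isomorphism is adjoint to the one in (c) under the pairing $\int\alpha\wedge f$. That is the property by which [R2] defines the surjection in (3).

**Part (a).** The first assertion is Lemma 1. For the second, excision reduces us to a single fibre $E=\pi^{-1}(x)$. Lemma 1, Grauert's theorem and Theorem B give
$$H^p(V_\varepsilon,\mathcal L)=H^p(U_\varepsilon,\pi_*\mathcal L)=0\qquad(p\ge1).$$
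By Serre duality, $H^q_c(V_\varepsilon,\mathcal O(D))=0$ for $q<n$. We pass to supports in $E$ by a standard telescoping argument (compare [K, Proposition 2.3]).

In a flabby resolution of $\mathcal O(D)$, let $c$ be a cocycle of degree $q<n$ supported in $E$. Choose $\varepsilon_j\downarrow0$. The vanishing in degrees $q$ and $q-1$ lets us write
$$c=db_j,\qquad b_j-b_{j+1}=de_j,$$
with $b_j$ and $e_j$ compactly supported in $V_{\varepsilon_j}$. (Cochains of negative degree are zero.) The sum $\sum_{j\ge1} e_j$ is locally finite on $M\setminus E$, and by flabbiness it extends to a cochain $e$ on $M$. Then $b_1-de$ is a primitive of $c$ supported in $E$. ∎

## 5. The hypothesis $(*)$ cannot be dropped

Condition $(*)$ holds when $E$ has at most double crossings, in particular for surfaces [R1, Theorem 1.10]. It was conjectured in general in [R2], and the preprint [R3, Theorem 1.1] asserts it for every resolution with normal crossings. The following example disproves both statements.

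**Proposition.** *Let $X$ be the image of $\mathbb C^3$ under the map $w$ whose components are $z_1z_2z_3$ and all monomials of degrees $4$ and $5$. Give $X$ the Euclidean metric. For every resolution with normal crossings, $(*)$ fails and $H^1_c(X,\mathcal K_X^s)\to H^1_c(M,\mathcal L)$ is not injective.*

*Proof.* The map $w$ is proper and injective. It is an embedding away from $0$, since $z_j=z_i^4z_j/z_i^4$ where $z_i\ne0$. Its differential vanishes at $0$, so $\Sigma=\{0\}$.

Let $u=dz_1\wedge dz_2\wedge dz_3$. Since $r\ge|z_1z_2z_3|$, the form $u/r^a$ is locally $L^2$ for every $a<1$. For $a$ as in Lemma 1, we have $r^a\le C|s|$ in the charts of $M$. So $u/s$ is locally $L^2$, and hence holomorphic. Thus $u$ is a section of $\pi_*\mathcal L$.

We show that the germ of $u$ at $0$ is not in $\mathcal F^0$. Write $z_j=e^{-t_j+i\vartheta_j}$, and put
$$S_R=\{t\in\mathbb R_{>0}^3:\ t_1+t_2+t_3<4\min_j t_j,\ \ |t|>R\}.$$
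For large $R$, the set $\{t\in S_R\}$ lies in any prescribed neighbourhood of $z=0$. On this set every monomial $w_\mu$ satisfies $|w_\mu|\le|z_1z_2z_3|$. Therefore
$$h\le C|z_1z_2z_3|^2\sum_j|dz_j/z_j|^2.$$

Let $g$ be a smooth function vanishing near $0$, and let $G(t)$ be its mean over $\vartheta$. The mean of $\bar z_j\,\partial g/\partial\bar z_j$ is $-\frac12\,\partial G/\partial t_j$. Applying (4) with $\sigma=\sum|dz_j/z_j|^2$ gives
$$\int_{S_R}|\nabla G|^2dt\le C\int_{\{t\in S_R\}}|\bar\partial(gu)|_h^2\,dV_h.$$
The function $G$ vanishes far out on each ray of $S_R$. So, for $\rho\xi\in S_R$ with $|\xi|=1$, the Cauchy–Schwarz inequality gives
$$|G(\rho\xi)|^2\le\frac1R\int_R^\infty|\nabla G(\tau\xi)|^2\tau^2d\tau.$$
Integrating in polar coordinates on $\mathbb R^3$, we get
$$\int_{S_R\setminus S_{R+1}}|G|^2dt\le C_R\int_{\{t\in S_R\}}|\bar\partial(gu)|_h^2\,dV_h.\tag{8}$$

Suppose the germ of $u$ were in $\mathcal F^0$. After mollification, there would be smooth functions $g_j$ vanishing near $0$ with $g_ju\to u$ and $\bar\partial(g_ju)\to0$ in $L^2$ near $0$. For large $R$, the left side of (8) would tend to the positive volume of $S_R\setminus S_{R+1}$, while the right side would tend to $0$. This contradiction shows that $(*)$ fails.

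Finally, let $\chi$ be a compactly supported cut-off function equal to $1$ near $0$. Then $\bar\partial(\chi u)$ is a cocycle in $\Gamma_c(X,\mathcal F^1)$. By the identity theorem, its only compactly supported primitive is $\chi u$, which is a section of $\mathcal G^0$ but not of $\mathcal F^0$. By Lemma 2, it defines a nonzero class in $H_c^1(X,\mathcal K_X^s)$ whose pull-back is zero. ∎

## References

Theorem numbers in [R1–R4] and [GL] refer to the arXiv versions.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

[FØV] J. E. Fornæss, N. Øvrelid, S. Vassiliadou, *Local $L^2$ results for $\bar\partial$: the isolated singularities case*, Internat. J. Math. 16 (2005), 387–418.

[GL] D. Grieser, M. Lesch, *On the $L^2$-Stokes theorem and Hodge theory for singular algebraic varieties*, Math. Nachr. 246/247 (2002), 68–82; arXiv:math/9902062.

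[Hi] H. Hironaka, *Flattening theorem in complex-analytic geometry*, Amer. J. Math. 97 (1975), 503–547.

[K] U. Karras, *Local cohomology along exceptional sets*, Math. Ann. 275 (1986), 673–682.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[N] A. M. Nadel, *Multiplier ideal sheaves and Kähler–Einstein metrics of positive scalar curvature*, Ann. of Math. 132 (1990), 549–596.

[ØV] N. Øvrelid, S. Vassiliadou, *$L^2$-$\bar\partial$-cohomology groups of some singular complex spaces*, Invent. Math. 192 (2013), 413–458; arXiv:1101.1860.

[PS] W. Pardon, M. Stern, *$L^2$-$\bar\partial$-cohomology of complex projective varieties*, J. Amer. Math. Soc. 4 (1991), 603–621.

[R1] J. Ruppenthal, *$L^2$-theory for the $\bar\partial$-operator on compact complex spaces*, Duke Math. J. 163 (2014), 2887–2934; arXiv:1004.0396.

[R2] J. Ruppenthal, *$L^2$-theory for the $\bar\partial$-operator on complex spaces with isolated singularities*, Ann. Fac. Sci. Toulouse Math. (6) 28 (2019), 225–258; arXiv:1110.2373.

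[R3] J. Ruppenthal, *$L^2$-sheaves of holomorphic functions and $n$-forms on complex spaces with isolated singularities*, arXiv:1501.00584 (version of January 2015).

[R4] J. Ruppenthal, *Canonical sheaves at isolated canonical Gorenstein singularities*, arXiv:2603.24818.

[S] J.-P. Serre, *Un théorème de dualité*, Comment. Math. Helv. 29 (1955), 9–26.
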